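# Exact current-voltage characteristic of a single correlated quantum level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady current through an Anderson level between two wide-band reservoirs is obtained exactly, for any repulsion $U$, level position, bias and temperature. We expand the current in inverse powers of the level width $\Gamma$, keeping the product $U\Gamma$ fixed. Every coefficient follows from a finite algebraic recursion, in which a conserved charge fixes the many-particle terms and the Friedel-Langreth sum rule fixes the one-particle term from the known equilibrium occupancy. We prove that this expansion is Borel summable to the true current for $U<4\Gamma$. A conformal map turns it into a series that converges for all $U$, with an explicit error bound governed by the Kondo scale. One formula thus covers both the Kondo anomaly and the Coulomb blockade.

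---

A quantum dot with one active level is the simplest conductor in which the Kondo effect and the Coulomb blockade occur together. Its standard model is the Anderson hamiltonian

$$H=\sum_\sigma\epsilon_0n_\sigma+Un_\uparrow n_\downarrow+\sum_{\nu k\sigma}\epsilon^\nu_kn^\nu_{k\sigma}+\sum_{\nu k\sigma}T^\nu_k\left(c^{\nu\dagger}_{k\sigma}c_\sigma+{\rm h.c.}\right),\tag{1}$$

where $c_\sigma$ destroys an electron on the dot and $\nu=L,R$ labels the reservoirs. We take flat, infinitely wide bands, which give the level a half-width $\Gamma=\Gamma_L+\Gamma_R$, and we put $p_\nu=\Gamma_\nu/\Gamma$. The reservoirs have Fermi functions $f_\nu$ with temperature $T\ge0$ and chemical potentials $\mu_\nu$. The bias is $V=\mu_L-\mu_R$. All energies are measured from $\epsilon_0+U/2$, so the level position enters through the $\mu_\nu$.

Levy Yeyati, Martín-Rodero and Flores [1] computed the current of this model with a self-energy that interpolates between second-order perturbation theory [2] and the atomic limit. Their scheme and its successors [3] reproduce the Kondo and charging resonances, but carry no error estimate. Accurate numerical curves now come from resummed high-order Keldysh series [4] and from the numerical renormalization group [5], while the Keldysh series has been proved to converge at small $U$ [6]. Exact expressions at general $U$ are those of Fermi-liquid theory, which reach order $V^3$ [7,8]. The Bethe ansatz solves the equilibrium problem [9], but its applications at finite bias are approximate [10] or have been evaluated only in limiting regimes [11].

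The aim of this paper is to give an exact and convergent expression for the current at all values of $U$, $\epsilon_0$, $V$ and $T$. We show that the low-energy expansion, suitably ordered, can be computed algebraically and determines the whole characteristic, including voltages far above the Kondo scale.

For flat bands, hamiltonian (1) leads to the exact equation of motion [12]

$$\dot c_\sigma=-\Gamma c_\sigma-iU\left(n_{\bar\sigma}-\tfrac12\right)c_\sigma+\sqrt{2\Gamma}\,\psi_\sigma(t).\tag{2}$$

The incoming field obeys $\{\psi_\sigma(t),\psi^\dagger_{\sigma'}(t')\}=\delta_{\sigma\sigma'}\delta(t-t')$, and its state is Gaussian with distribution $f=p_Lf_L+p_Rf_R$. The steady current, which is the same in both leads, is [13]

$$I=\frac{2e}{h}\,4p_Lp_R\,J,\qquad J=-\Gamma\int d\omega\,(f_L-f_R)\,{\rm Im}\,G^r(\omega).\tag{3}$$

It is convenient to use four Majorana components. We write $\psi_\uparrow=(\eta_1+i\eta_2)/2$ and $c_\uparrow=\sqrt{2\Gamma}\,(\xi_1+i\xi_2)/2$, and use the indices 3 and 4 for the opposite spin. Then $\{\eta_j(t),\eta_k(t')\}=2\delta_{jk}\delta(t-t')$, and Eq. (2) becomes

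$$\dot\xi_j=-\Gamma\xi_j+ig\,[\xi^3]_j+\eta_j,\qquad g=U\Gamma,\tag{4}$$

where $[\xi^3]_j=\frac16\sum\varepsilon_{jklm}\xi_k\xi_l\xi_m$. Up to a sign, the outgoing field is $\Psi_j=2\Gamma\xi_j-\eta_j$. It is related to the retarded Green function by

$$\tfrac12\big\langle\{\Psi_1(t)+i\Psi_2(t),\psi^\dagger_\uparrow(0)\}\big\rangle=\int\frac{d\omega}{2\pi}S(\omega)e^{-i\omega t},\qquad S=2i\Gamma G^r-1.\tag{5}$$

Define $b^\dagger=\int dt\,d\omega\,(f_L-f_R)e^{-i\omega t}\psi_\uparrow^\dagger(t)$, $b_1=b^\dagger+b$ and $b_2=i(b^\dagger-b)$. Since $\int(f_L-f_R)^2d\omega\le|V|$, Eqs. (3) and (5) give

$$J=\frac\Gamma4\sum_{j=1,2}\big\langle\{\xi_j(0),b_j\}\big\rangle,\qquad\|b_j\|\le\sqrt{2\pi|V|}.\tag{6}$$

The essential choice is to hold $g>0$ fixed, together with $\mu_\nu$, $p_\nu$ and $T$, and to regard $J$ as a function of $\Gamma$. We introduce an energy $\zeta>0$ and a number $q\in(-1,1)$ by

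$$\Gamma^2-\frac{U^2}4=\lambda(\zeta)\equiv\zeta^2+\frac g\pi\left(1+\ln\frac{\pi\zeta^2}g\right),\qquad q=\frac{\sqrt g-\zeta}{\sqrt g+\zeta}.\tag{7}$$

The inverse relation is $\Gamma(q)=\frac12\left(\sqrt{\lambda+ig}+\sqrt{\lambda-ig}\right)$. Our result has three parts, valid for all $\mu_\nu$, $p_\nu$ and $T\ge0$.

(i) As $\Gamma\to\infty$, $J\sim\sum_{N\ge0}J_N\Gamma^{-N}$. Each $J_N$ is a polynomial in $g$, $\mu_\nu$, $p_\nu$ and $T^2$. It is obtained from Eqs. (23), (25) and (26) below in finitely many algebraic steps.

(ii) The Borel transform $B(s)=\sum_NJ_Ns^{N+2}/(N+2)!$ is entire at $T=0$. For $T>0$ it continues analytically to the strip $|{\rm Im}\,s|<1/T$, so its expansion in $\tanh(\pi Ts/4)$ converges for all real $s$. In both cases

$$J=\Gamma^3\int_0^\infty ds\,e^{-\Gamma s}B(s)\qquad\text{for }U<4\Gamma.\tag{8}$$

(iii) For every $U>0$,

$$J=\Gamma\sum_{m\ge0}A_mq^m,\qquad A_m=\frac1{m!}\int_0^\infty ds\,B(s)\,\frac{\partial^m}{\partial q^m}\Big[\Gamma(q)^2e^{-\Gamma(q)s}\Big]_{q=0},\tag{9}$$

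and $|A_m|\le10\left[(m+1)|V|/\sqrt g\right]^{1/2}$.

We first show that $J$ is analytic in a large domain of complex $\Gamma$. We then prove (ii) and (iii), and finally compute the $J_N$.

Let us begin with weak coupling, where the argument is of a standard type [6]. The stationary form of Eq. (4) is

$$\xi_j(t)=\xi^0_j(t)+ig\int_0^\infty d\ell\,e^{-\Gamma\ell}[\xi^3]_j(t-\ell),\qquad\xi^0_j(t)=\int_0^\infty d\ell\,e^{-\Gamma\ell}\eta_j(t-\ell).\tag{10}$$

The anticommutation relations give $\|\xi^0_j\|\le({\rm Re}\,\Gamma)^{-1/2}$. For ${\rm Re}\,\Gamma\ge4\sqrt g$, the right side of Eq. (10) maps the ball $\|\xi_j\|\le2({\rm Re}\,\Gamma)^{-1/2}$ into itself. In this ball the cubic term of Eq. (4) has Lipschitz constant $12g/{\rm Re}\,\Gamma\le\frac34{\rm Re}\,\Gamma$, so the map is a contraction.

Now start Eq. (4) at a time $t_0$ from $\xi_j=\gamma_j/\sqrt{2\Gamma}$, where the $\gamma_j$ are the hermitian Majorana operators of the dot. This solution stays in the same ball, and therefore tends in norm to the solution of Eq. (10) as $t_0\to-\infty$. Iterating Eq. (10) gives a convergent series in $g$. Its $n$th term is a sum over at most $(27/4)^n$ ternary trees, each with $n$ inner lines and $2n+1$ leaves $\xi^0$.

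We now extend this to the domain $\Omega$ defined by

$$\rho\equiv{\rm Re}\,\Gamma-\tfrac12|{\rm Im}\,U|>0,\qquad U=g/\Gamma.$$

This domain contains all real $\Gamma>0$. It is connected, because it is stable under shifts to the right. We claim that the limit $t_0\to-\infty$ exists throughout $\Omega$, is analytic there, and satisfies

$$\|\xi_j\|\le\rho^{-1/2},\qquad\text{so that}\qquad|J/\Gamma|\le\sqrt{2\pi|V|/\rho}.\tag{11}$$

For complex $\Gamma$, $J$ is defined by Eq. (6).

To prove this we feed the output of the dot into a second, auxiliary dot, as in the theory of cascaded systems [14]. The second dot has width $\Gamma'$ and repulsion $U'=g/\Gamma'$, and it does not act back on the first. Calling the two sets of operators $x_j$ and $y_j$, we have

$$\dot x_j=-\Gamma x_j+ig[x^3]_j+\eta_j,\qquad\dot y_j=-\Gamma'y_j+ig[y^3]_j+\eta_j-2\Gamma x_j.\tag{12}$$

Initially $x_j=\gamma_j/\sqrt{2\Gamma}$ and $y_j=\gamma_j'/\sqrt{2\Gamma'}$.

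These equations preserve the relations $\{x_j,x_k\}=\delta_{jk}/\Gamma$, $\{y_j,y_k\}=\delta_{jk}/\Gamma'$ and $\{x_j,y_k\}=0$. Indeed, the increments of $\int\eta\,dt$ after time $t$ anticommute with $x(t)$ and $y(t)$, and their own anticommutator is $2\delta_{jk}dt$. The deviations from the three relations are therefore differentiable. By Eq. (12), their derivatives are sums of terms that each contain a deviation as a factor, so they remain zero by Gronwall's inequality. The same argument, applied to the smeared output $\int\varphi(t)(\eta_j-2\Gamma x_j)dt$, shows that $\Psi$ obeys the same anticommutation relations as $\eta$.

Put $\Delta=\Gamma+\Gamma'$ and $M=\Gamma\Gamma'/\Delta$, and define

$$u_j=(\Gamma x_j+\Gamma'y_j)/\Delta,\qquad v_j=x_j-y_j.$$

These eight operators anticommute, with $u_j^2=1/(2\Delta)$ and $v_j^2=1/(2M)$. Equation (12) becomes

$$\dot u_j=\eta_j-\Delta u_j+i[K,u_j],\qquad\dot v_j=i[K,v_j],\tag{13}$$

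with

$$K=-g\left(\Gamma x_1x_2x_3x_4+\Gamma'y_1y_2y_3y_4\right)-iM\Delta\sum_ju_jv_j.$$

Substitute $x=u+(\Gamma'/\Delta)v$ and $y=u-(\Gamma/\Delta)v$. Let $E_r$ be the sum of the products obtained from $u_1u_2u_3u_4$ by changing $r$ letters $u$ into $v$. Its coefficient in $K$ is $-g[\Gamma\Gamma'^r+\Gamma'(-\Gamma)^r]/\Delta^r$, which vanishes for $r=1$. The operator $\Pi=4M^2v_1v_2v_3v_4$ satisfies $\Pi^2=1$, and $E_3=\sum_ju_jv_j\Pi/(2M)$. Hence

$$K=-g\left[\Delta E_0+ME_2+\frac{M(\Gamma^3+\Gamma'^3)}{\Delta^3}E_4\right]-iM\Delta\sum_ju_jv_j(1+\tau\Pi),\qquad\tau=\frac{U-U'}{2i\Delta}.\tag{14}$$

We now change variables to

$$\tilde v_j=v_je^{\chi\Pi}=e^{-\chi\Pi/2}v_je^{\chi\Pi/2},\qquad\tanh\chi=\tau.$$

The $\tilde v_j$ obey the same algebra as the $v_j$. Since the equation for $v$ contains no $\eta$, the product rule gives $\dot{\tilde v}_j=i[K,\tilde v_j]$. Moreover $\tilde v_j\tilde v_k=v_jv_k$, so $\Pi$, $E_2$ and $E_4$ keep their form. The last term of Eq. (14) becomes

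$$-iM\Delta\sqrt{1-\tau^2}\,\sum_ju_j\tilde v_j.\tag{15}$$

At time $t_0$, the pair $(\sqrt{2\Delta}\,u_j,\sqrt{2M}\,v_j)$ is obtained from $(\gamma_j,-\gamma_j')$ by a rotation through a complex angle. Both this rotation and the passage from $v$ to $\tilde v$ are conjugations by even operators of the two dots. There is thus an invertible $W$, commuting with $\eta$, such that conjugation by $W$ brings the initial data to $u_j=\gamma_j/\sqrt{2\Delta}$ and $\tilde v_j=-\gamma'_j/\sqrt{2M}$.

Choose first $\Gamma'=\Gamma^*$. Then $\Delta$ and $M$ are positive, and $\tau={\rm Im}\,U/(2\,{\rm Re}\,\Gamma)$ is real, with $|\tau|<1$ precisely in $\Omega$. By Eqs. (14) and (15), $K$ is a hermitian expression in $u$ and $\tilde v$. After conjugation by $W$ the initial data are hermitian too. The solution and its adjoint then solve the same problem, so the solution stays hermitian.

Its norms are therefore fixed by $u_j^2$ and $\tilde v_j^2$, and it exists for all times. From $x_j=u_j+(\Gamma'/\Delta)\tilde v_je^{-\chi\Pi}$ we obtain

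$$\|Wx_j(t)W^{-1}\|\le\frac{1+e^{|\chi|}}{\sqrt{2\Delta}}\le\frac2{\sqrt{2\Delta(1-|\tau|)}}=\rho^{-1/2}.$$

Since $W$ and $W^{-1}$ are locally bounded in $\Omega$, the analytic functions $\Gamma\mapsto x_j(t)$ are locally bounded, uniformly in $t_0$. They converge for ${\rm Re}\,\Gamma\ge4\sqrt g$, so by Vitali's theorem they converge in all of $\Omega$. The limit belongs to the algebra generated by $\eta$ for large ${\rm Re}\,\Gamma$, and hence everywhere by analyticity. It therefore commutes with $W$, which proves Eq. (11).

Choose next $\Gamma$ and $\Gamma'$ real and at least $4\sqrt g$. The substitution $\eta\mapsto\Psi$ defines a homomorphism $\alpha_\Gamma$ of the field algebra, which commutes with time translations. The stationary output of the pair of dots is $\alpha_\Gamma\alpha_{\Gamma'}(\eta)=\eta-2\Delta u$. The equations for $u$ and $\tilde v$ are symmetric in $\Gamma$ and $\Gamma'$, and so are the initial data after conjugation by $W$. Therefore

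$$\alpha_\Gamma\alpha_{\Gamma'}=\alpha_{\Gamma'}\alpha_\Gamma.\tag{16}$$

Thus dots with equal $U\Gamma$ commute as scatterers. This is a relation of Yang-Baxter type, analogous to Shastry's for the Hubbard chain [15].

We turn now to the Borel transform. Let $|0\rangle$ be the Fermi sea with $T=0$ and zero chemical potential. In the actual state of the leads,

$$\langle\eta_j(t)\eta_k(0)\rangle=\frac{\delta_{jk}}{\pi i(t-i0)}+R_{jk}(t).\tag{17}$$

The first term is the contraction in $|0\rangle$. The Fourier transform of $R$ is built from $f(\omega)-\Theta(-\omega)$. Like $f_L-f_R$, this function decays as $e^{-|\omega|/T}$, and it has compact support at $T=0$.

Insert the tree series into Eq. (6) and apply Wick's theorem. In a tree of order $n$, one leaf is anticommuted with $b_j$, $2a$ leaves are paired by the vacuum contraction, and the other $2(n-a)$ are paired by $R$. The index sums have total absolute weight one. At order $g^n$, $J/\Gamma$ is then a sum of at most $C^{n+1}$ terms, with $C$ a numerical constant. Up to factors of modulus at most one, they have the form

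$$F(\Gamma)=g^n\int_{\mathbb R_+^d}d\ell\,e^{-\Gamma|\ell|}Z_\Gamma(\ell)\,\Phi(\ell).\tag{18}$$

Here $\ell$ collects the lengths of the inner lines and of the leaves that are not paired in the vacuum, so $d=3n+1-2a$, and $|\ell|$ is their sum.

The factor $Z_\Gamma$ is the vacuum expectation value of $2a$ operators $\xi^0$. It is analytic for ${\rm Re}\,\Gamma>0$, where $|Z_\Gamma|\le({\rm Re}\,\Gamma)^{-a}$. Scale invariance of $|0\rangle$ gives $Z_\Gamma(s\ell)=s^aZ_{s\Gamma}(\ell)$ for $s>0$.

The factor $\Phi$ does not depend on $\Gamma$. It is the product of one anticommutator $\{\eta(-t_i),b_j\}$ and the Pfaffian of the matrix $R(t_{i'}-t_{i''})$ of the remaining leaves. Each time $t_i$ is a partial sum of the components of $\ell$.

Define

$$h(\ell,t)=\frac1{2\pi i}\int_{{\rm Re}\,\Gamma=c}d\Gamma\,e^{\Gamma t}\,\Gamma^{-2}Z_\Gamma(\ell),\qquad c>0.$$

This function vanishes for $t\le0$, and its Laplace transform in $t$ is $Z_\Gamma/\Gamma^2$. It is homogeneous of degree $a+1$ in $(\ell,t)$. Taking $c=a+1$ shows that $|h|\le e^{a+1}/(a+1)!$ for $t\le1$. It follows that $F/\Gamma^2$ is the Laplace transform of

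$$\beta(s)=g^ns^{d+a+1}\int_{|\ell|<1}d\ell\;h(\ell,1-|\ell|)\,\Phi(s\ell).\tag{19}$$

The singular vacuum contractions no longer depend on $s$, so Eq. (19) is analytic in $s$ wherever $\Phi(s\ell)$ is.

To bound $\Phi$, let $|{\rm Im}\,s|\le\delta<1/T$, with $\delta$ arbitrary at $T=0$. The times $t_i$ in Eq. (19) lie in $[0,1]$. In the Fourier integral for $R(s(t_{i'}-t_{i''}))$, split the exponential into $e^{-i\omega s(t_{i'}-1/2)}$ and $e^{i\omega s(t_{i''}-1/2)}$. This writes each matrix element as a scalar product of two vectors whose squared norms are at most $\int d\omega\,\|\hat R(\omega)\|e^{\delta|\omega|}<\infty$. Gram's inequality bounds the determinant, which is the square of the Pfaffian. The anticommutator with $b_j$ is bounded in the same strip.

Hence $|\Phi(s\ell)|\le\Lambda^m$, where $m=n-a+1$ and $\Lambda$ depends only on $\delta$ and on the state of the leads. Since $d+a+1=2n+m+1$,

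$$|\beta(s)|\le g^n\Lambda^m\frac{e^{a+1}|s|^{d+a+1}}{d!\,(a+1)!}\le g^n\Lambda^m\frac{(2e|s|)^{2n+m+1}}{(2n+m+1)!}.\tag{20}$$

The sum of all the $\beta$ therefore converges to a function $B(s)$ that is analytic for $|{\rm Im}\,s|<1/T$ and grows at most exponentially along the real axis. Equation (8) holds for large ${\rm Re}\,\Gamma$. By Watson's lemma $J$ has an asymptotic series in $1/\Gamma$, and $B$ has the Taylor series stated in (ii).

Since $\frac12|{\rm Im}\,U|\le g/(4\,{\rm Re}\,\Gamma)$, the domain $\Omega$ contains the half-plane ${\rm Re}\,\Gamma>\sqrt g/2$. By Eq. (11), $J/\Gamma^3=O(|\Gamma|^{-2})$ for ${\rm Re}\,\Gamma\ge c$, whenever $c>\sqrt g/2$. Moving the contour of the inverse Laplace transform to ${\rm Re}\,\Gamma=c$ gives $B(s)=O(e^{cs})$ for $s>0$. Equation (8) thus holds in the whole half-plane, which for real $\Gamma$ means $U<4\Gamma$. This proves (ii).

To reach larger $U$, let $\zeta$ in Eq. (7) range over ${\rm Re}\,\zeta>0$. The function $\lambda(\zeta)$ is the classical Helmholtz map for the flow out of a channel. It avoids the two half-lines ${\rm Im}\,\lambda=\pm g$, ${\rm Re}\,\lambda\le0$. Indeed, ${\rm Im}\,\lambda=g$ requires $\zeta^2=|\zeta|^2e^{i(\pi-\phi)}$ with $0<\phi<\pi$ and $\pi|\zeta|^2/g=\phi/\sin\phi$, and then

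$${\rm Re}\,\lambda=\frac g\pi\left(1-\phi\cot\phi+\ln\frac\phi{\sin\phi}\right)>0.$$

The other half-line is excluded by complex conjugation.

The principal roots $z_\pm=\sqrt{\lambda\pm ig}=\Gamma\pm iU/2$ are therefore analytic and have positive real parts. As $\zeta\to+\infty$, $z_\pm/\zeta\to1$, so the Herglotz representation gives ${\rm Re}\,z_\pm\ge{\rm Re}\,\zeta$. This says that $\rho\ge{\rm Re}\,\zeta$, and hence $J/\Gamma$ is analytic for $|q|<1$.

On the circle $|q|=m/(m+1)$ we have ${\rm Re}\,\zeta\ge\sqrt g/(2m+2)$. Equation (11) and Cauchy's estimate then give

$$|A_m|\le e\left[4\pi(m+1)|V|/\sqrt g\right]^{1/2},$$

and $e\sqrt{4\pi}<10$. At $q=0$ we have $\Gamma\ge\sqrt g$, so the Taylor coefficients may be computed from Eq. (8). This proves (iii).

It remains to find the $J_N$. Normal order the tree series for $\Psi(t)$ with respect to $|0\rangle$, and expand each remaining field $\eta(t-t_i)$ about $t$. By the scaling of $Z_\Gamma$, the result has the form

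$$\Psi_j\sim\sum_{n,r\ge0}g^n\,\Gamma^{-2n-r}\,\Psi_j^{(n,r)}.\tag{21}$$

Here $\Psi^{(n,r)}$ is a normal-ordered polynomial in $\eta(t)$ and its derivatives, and a monomial with $2l+1$ fields carries $r-l$ derivatives. The coefficients are pure numbers, independent of the state of the leads. This operation is the Taylor expansion of $\Phi$ in Eq. (19), so it produces exactly the $J_N$.

Writing $\partial=d/dt$, the terms with $n=0$ sum to $(\Gamma-\partial)(\Gamma+\partial)^{-1}\eta$. The first interacting term is $2ig\Gamma^{-3}[\eta^3]$. Hence

$$\Psi_j(t+2/\Gamma)=\eta_j-\frac2{3\Gamma^3}D\eta_j+O(\Gamma^{-4}),\qquad D\eta_j=\partial^3\eta_j-3ig[\eta^3]_j.$$

The operation $D$ is the commutator $i[Q,\cdot\,]$ with the charge

$$Q=\int dt\left(\frac i4\sum_j:\!\eta_j\partial^3\eta_j\!:+\frac{3g}2\,\eta_1\eta_2\eta_3\eta_4\right).$$

Compose $\alpha_{\Gamma'}$ in Eq. (16) with the time shift $2/\Gamma'$, and compare the terms of order $\Gamma'^{-3}$. We obtain

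$$D\Psi_j=\partial^3\Psi_j-3ig[\Psi^3]_j.\tag{22}$$

In other words, scattering by the dot conserves $Q$.

These expansions are justified as follows. Work at a fixed order in $g$, and take matrix elements between states with finitely many excitations and bounded energy above $|0\rangle$. The Fourier component of $\eta$ or $\Psi$ at frequency $\omega$ lowers the energy by $\omega$, and the lowering components stand on the right. All frequencies are therefore confined to a compact set. The kernels are smooth functions of $\omega/\Gamma$ or $\omega/\Gamma'$, so their Taylor expansions are uniform on this set.

The same ordering defines $[\Psi^3]$ as the nested normal product. For local fields, the normal product of $A$ and $A'$ is the constant term in the expansion of $A(t')A'(t)$ about $t'=t$. This product and the commutator with $Q$ are both finite computations with Wick's theorem, and both yield local fields.

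Write $D=D_0+gD_1$ and insert Eq. (21) into Eq. (22). For $n\ge1$,

$$(\partial^3-D_0)\Psi_j^{(n,r)}=D_1\Psi_j^{(n-1,r+2)}+3i\sum\big[\Psi^{(n_1,r_1)}\Psi^{(n_2,r_2)}\Psi^{(n_3,r_3)}\big]_j.\tag{23}$$

The sum runs over $n_1+n_2+n_3=n-1$ and $r_1+r_2+r_3=r+2$. The right side thus involves finitely many fields, all of lower order in $g$.

The part of a local field that contains $m$ factors $\eta$ is a polynomial in the derivatives $\partial_1,\dots,\partial_m$ acting on those factors. On it, $\partial^3-D_0$ is multiplication by

$$(\partial_1+\dots+\partial_m)^3-\partial_1^3-\dots-\partial_m^3.$$

This polynomial is nonzero for $m\ge3$. Equation (23) therefore gives every many-particle term of $\Psi^{(n,r)}$ by a polynomial division. By the $SO(4)$ symmetry of Eq. (4) and of $|0\rangle$, the remaining term is $c_{n,r}\,\partial^r\eta_j$, with a single unknown number $c_{n,r}$.

This number is fixed by the Friedel-Langreth sum rule [16], which the self-energy of Ref. [1] satisfies approximately. For $T=0$ and $\mu_L=\mu_R=\mu$, the rule states that $\Gamma G^r(\mu)=-e^{i\pi\langle n_\sigma\rangle}\sin\pi\langle n_\sigma\rangle$. Equivalently, $S(\mu)=e^{2i\theta}$ with $\theta=\pi(\langle n_\sigma\rangle-\frac12)$. For small $|\mu|$ the Bethe ansatz gives the occupancy in the parametric form [9,17]

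$$\mu=\sum_{l\ge0}a_lY^{2l+1},\qquad\theta=\sum_{l\ge0}a_lY^{2l+1}\left\langle\frac\Gamma{(k+U/2)^2+\Gamma^2}\right\rangle_l.\tag{24}$$

Here $a_l=\sqrt{2g/\pi}\,(-1)^l(2l+1)^{l-1}/l!$, and $\langle\cdot\rangle_l$ is the average over a centered Gaussian variable $k$ of variance $g/[\pi(2l+1)]$.

By Lagrange inversion, the first series means that $Y\propto\mu\,e^{\pi\mu^2/2g}$. For large $\Gamma$ we expand the Lorentzian in powers of $k$. Each successive Gaussian moment brings one more factor $1/(2l+1)$, which amounts to one more integration over $dY/Y=(1/\mu+\pi\mu/g)\,d\mu$. The sum rule becomes

$$S(\mu)\sim\exp\Big[2i\sum_{j\ge0}(-1)^jP_j(\mu)\,{\rm Re}\,(\Gamma+iU/2)^{-2j-1}\Big],\tag{25}$$

with the polynomials

$$P_0=\mu,\qquad P_j(\mu)=(2j-1)\int_0^\mu\frac{dk}k\left(k^2+\frac g\pi\right)P_{j-1}(k).$$

Let $S^{(n,r)}(\omega)$ be the result of replacing $\Psi$ by $\Psi^{(n,r)}$ in Eq. (5). By Wick's theorem it is a polynomial in $\omega$ and in the moments $\int d\omega\,\omega^j[f(\omega)-\Theta(-\omega)]$. These moments are elementary polynomials in $\mu_\nu$, $p_\nu$ and $T^2$.

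In equilibrium at $T=0$, $S^{(n,r)}(\mu)$ equals $c_{n,r}(-i\mu)^r$ plus a known multiple of $\mu^r$. Matching it to the coefficient of $g^n\Gamma^{-2n-r}$ in Eq. (25) gives $c_{n,r}$ and closes the recursion. Since the fields $\Psi^{(n,r)}$ do not depend on the state, we may then evaluate them at finite bias and temperature:

$$J_N=\frac V2\,\delta_{N0}+\frac12\sum_{2n+r=N}g^n\int d\omega\,(f_L-f_R)\,{\rm Re}\,S^{(n,r)}(\omega).\tag{26}$$

This proves (i). The sum rule and Eq. (24) are quoted results, and they enter only through the numbers $c_{n,r}$. The proofs of (ii) and (iii) do not use them.

The idea of organizing a low-energy expansion by conserved charges is due to Lesage and Saleur [18], who applied it to the equilibrium Kondo resistivity. Freton and Boulat [19] used it at finite bias for the interacting resonant level. The additional step here is Eq. (9), which recovers the current at every voltage from such an expansion.

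To illustrate the method we list the lowest interacting terms:

$$\Psi_j^{(1,1)}=2i[\eta^3]_j,\qquad\Psi_j^{(2,1)}=\left(\frac12-\frac6{\pi^2}\right)\partial\eta_j,$$

$$\Psi_j^{(2,2)}=\left(\frac{13}{\pi^2}-1\right)\partial^2\eta_j+\frac{2i}\pi\sum_k:\!\eta_j(\partial\eta_k)\eta_k\!:\,.$$

In the symmetric case, $\mu_L=-\mu_R$ and $p_L=p_R$, the leading correction to $-\Gamma\,{\rm Im}\,G^r$ is

$$-\frac{g^2}{2\pi^2\Gamma^6}\left[(13-\pi^2)\omega^2+\tfrac34V^2+\pi^2T^2\right].$$

At $T=0$ this gives

$$J\sim V-\frac{V^3}{12\Gamma^2}+\frac{V^5}{80\Gamma^4}-\frac1{\Gamma^6}\left[\frac{V^7}{448}+\frac{22-\pi^2}{24\pi^2}\,g^2V^3\right]+\dots,$$

in agreement with Refs. [2,7]. For $g=0$ one finds $B(s)=\int d\omega\,(f_L-f_R)(1-\cos\omega s)/\omega^2$, and Eq. (8) returns the Landauer current of a resonant level.

The energy $\zeta$ that controls Eq. (9) has a simple meaning. It tends to $\Gamma$ for small $U$. For $U\gg\Gamma$, Eq. (7) gives

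$$\zeta\simeq\sqrt{\frac{U\Gamma}{\pi e}}\;e^{-\pi U/8\Gamma},$$

which is the Kondo temperature of the symmetric model up to a numerical factor. The convergence factor $q$ depends only on $U/\Gamma$, so it is the same at the zero-bias peak, in the blockade valley and at the charging resonances. For $U=\pi\Gamma$ one has $q\simeq0.73$. For $U=8\Gamma$, the value estimated in Ref. [1] for a GaAs dot, $q\simeq0.965$.

Deep in the Kondo regime our bound requires a number of terms that grows like $\sqrt g/\zeta$, apart from logarithms. We have not evaluated the series numerically, and we make no claim that it is faster than the methods of Refs. [4,5]. The derivation also relies on the flat band and on the absence of a magnetic field.

In conclusion, the nonequilibrium current through a single Anderson level is given, for all $U>0$, $\epsilon_0$, $V$ and $T$, by the convergent series (9) with an explicit bound on its terms. Its coefficients are fixed by one conservation law and by the equilibrium sum rule. This replaces the interpolation between weak and strong coupling by an exact analytic continuation along the lines $U\Gamma={\rm const}$.

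---

[1] A. Levy Yeyati, A. Martín-Rodero, and F. Flores, Phys. Rev. Lett. **71**, 2991 (1993).

[2] S. Hershfield, J. H. Davies, and J. W. Wilkins, Phys. Rev. Lett. **67**, 3720 (1991); Phys. Rev. B **46**, 7046 (1992).

[3] H. Kajueter and G. Kotliar, Phys. Rev. Lett. **77**, 131 (1996); A. A. Aligia, Phys. Rev. B **74**, 155125 (2006); T. M. Mazzocchi and E. Arrigoni, arXiv:2604.15942.

[4] C. Bertrand, S. Florens, O. Parcollet, and X. Waintal, Phys. Rev. X **9**, 041008 (2019), where conformal maps in $U$ are built from numerically located singularities; M. Jeannin *et al.*, arXiv:2502.16306.

[5] A. Manaparambil and F. B. Anders, arXiv:2606.14635.

[6] H. D. Cornean, V. Moldoveanu, and C.-A. Pillet, Commun. Math. Phys. **331**, 261 (2014).

[7] A. Oguri, Phys. Rev. B **64**, 153305 (2001).

[8] C. Mora, C. P. Moca, J. von Delft, and G. Zaránd, Phys. Rev. B **92**, 075120 (2015); A. Oguri and A. C. Hewson, Phys. Rev. B **97**, 035435 (2018).

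[9] P. B. Wiegmann and A. M. Tsvelick, J. Phys. C **16**, 2281 (1983); N. Kawakami and A. Okiji, Phys. Lett. A **86**, 483 (1981).

[10] R. M. Konik, H. Saleur, and A. W. W. Ludwig, Phys. Rev. Lett. **87**, 236801 (2001); Phys. Rev. B **66**, 125304 (2002).

[11] A. B. Culver and N. Andrei, arXiv:2011.11253.

[12] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985); for fermions, C. W. Gardiner, Opt. Commun. **243**, 57 (2004).

[13] Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).

[14] C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. **70**, 2273 (1993).

[15] B. S. Shastry, Phys. Rev. Lett. **56**, 2453 (1986).

[16] D. C. Langreth, Phys. Rev. **150**, 516 (1966).

[17] This Wiener-Hopf solution is reproduced in the supplement of Mora *et al.* [8] and in Appendix F of M. Maček *et al.*, arXiv:2002.12372. In terms of the Fermi rapidity $\Lambda_F$ of the latter, $|Y|=e^{\pi\Lambda_F}/\sqrt{2e}$.

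[18] F. Lesage and H. Saleur, Phys. Rev. Lett. **82**, 4540 (1999); Nucl. Phys. B **546**, 585 (1999).

[19] L. Freton and E. Boulat, Phys. Rev. Lett. **112**, 216802 (2014).
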